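\documentclass[a4paper,10pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{fullpage}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tmax}{T_{max}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Global classical solutions to the two-species Busenberg--Travis system with linear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cross-diffusion system
\[
 \begin{cases}
  u_t=\sigma_1\Delta u+\na\cdot\big(u\na(a_{11}u+a_{12}v)\big)\\
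  v_t=\sigma_2\Delta v+\na\cdot\big(v\na(a_{21}u+a_{22}v)\big)
 \end{cases}
\]
with positive coefficients satisfying $a_{12}a_{21}<a_{11}a_{22}$ is shown to have global bounded classical solutions for nonnegative initial data of any size, in smooth bounded domains of any dimension. No relation between $\sigma_1$ and $\sigma_2$ is needed, and competitive reaction terms may be added.\\
The proof rests on a Liouville theorem. We obtain it from a function of $(u,v)$, constructed as an envelope of affine functions, whose truncated powers are subsolutions of a scalar parabolic equation.
\end{abstract}

\section{Introduction}

Populations that disperse in order to avoid crowding are commonly described by letting each species move down the gradient of a pressure generated by all of them. Models of this kind go back to Busenberg and Travis \cite{BT} and to Gurtin and Pipkin \cite{GP}. For two species which also move randomly, they take the form
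\begin{align}
 u_t&=\sigma_1\Delta u+\na\cdot\big(u\na(a_{11}u+a_{12}v)\big)+uf_1(u,v),\nonumber\\
 v_t&=\sigma_2\Delta v+\na\cdot\big(v\na(a_{21}u+a_{22}v)\big)+vf_2(u,v),\label{eq:BT}\\
 \partial_\nu u|_{\partial\Om}&=\partial_\nu v|_{\partial\Om}=0,\qquad u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0\nonumber
\end{align}
in a bounded domain $\Om\subset\R^n$ with smooth boundary. Chen, Daus and J\"ungel \cite{CDJ} derived these equations, without reactions, as the limit of a system of interacting Brownian particles. We assume that
\begin{equation}\label{eq:coeff}
 \sigma_1,\sigma_2>0,\qquad a_{ij}>0,\qquad a_{12}a_{21}<a_{11}a_{22}.
\end{equation}
Up to the case of equality, the last condition cannot be weakened: if $a_{12}a_{21}>a_{11}a_{22}$, the diffusion matrix has a negative eigenvalue at large densities. Of the reaction terms we require that, for some $K>0$,
\begin{equation}\label{eq:f}
 f_1,f_2\in C^\infty(\R^2),\qquad f_1(u,v)\le0,\ f_2(u,v)\le0\quad\text{whenever } u,v\ge0,\ u+v\ge K.
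\end{equation}
This includes $f_1=f_2=0$ as well as Lotka--Volterra competition.

The entropy structure of \eqref{eq:BT} yields global weak solutions, see for example \cite{GS,JPZ}. Global smooth solutions were constructed in \cite{CDJ} for small data. In the degenerate case $\sigma_1=\sigma_2=0$, which contains the thin film Muskat problem, Lauren\c{c}ot and Matioc \cite{LM} found an infinite family of Lyapunov functionals and obtained bounded weak solutions. Boundedness alone does not decide the question of regularity, however, since bounded solutions of uniformly parabolic systems can become singular in finite time \cite{SJ}. The general theory provides only partial regularity \cite{GiSt,BRZ}. To our knowledge, it has been open whether \eqref{eq:BT} has global classical solutions for large data under \eqref{eq:coeff}.

The closest result we know of is the recent preprint \cite{SKT}, which establishes global classical solvability and boundedness for the two-species Shigesada--Kawasaki--Teramoto system. The two models are related: adding $(a_{21}u+a_{12}v)$ times the identity to the diffusion matrix of \eqref{eq:BT} produces a matrix of that type, with the same eigenvectors. But the fluxes in \eqref{eq:BT} are not gradients, and \eqref{eq:BT} is not a special case of that system. No result of \cite{SKT} is used below.

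Our argument builds on two classical ideas. The first is that convex regions whose normals are left eigenvectors of the diffusion matrix are invariant. It is due to Chueh, Conley and Smoller \cite{CCS} and was applied to population models by K\"ufner \cite{Ku}. The second is to obtain full regularity from a function of the unknowns that satisfies a scalar differential inequality, as in the work of Wiegner \cite{Wi} and of Le and Nguyen \cite{LN}. For $\sigma_1\ne\sigma_2$ there are two obstacles to carrying this out. The diffusion matrix is a Jordan block at one admissible state, and the curvature of the relevant curves in the $(u,v)$-plane may change sign. We deal with both by means of a function
\[
 Z(u,v)=\frac{|su+v-h(s)|}{w(s)},
\]
where $(s,1)$, with $s=s(u,v)$, is a left eigenvector, and where $h$ and $w$ are chosen so that the Hessian of $Z$ is nonnegative and of rank one. The price is that $Z$ may be unbounded as $u\to0$. We compensate for this by estimating high moments of $\ln\frac1u$ and using an argument of Domar \cite{Do}.

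Our result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge1$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary, and assume \eqref{eq:coeff} and \eqref{eq:f}. Let $q>\max\{n,2\}$ and let $u_0,v_0\in W^{1,q}(\Om)$ be nonnegative. Then \eqref{eq:BT} has a unique global nonnegative classical solution
\[
 u,v\in C^0([0,\infty);W^{1,q}(\Om))\cap C^\infty(\Ombar\times(0,\infty)),
\]
and
\[
 \sup_{t\ge1}\big(\|u(\cdot,t)\|_{W^{1,\infty}(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\big)<\infty.
\]
If $f_1=f_2=0$, then $u(\cdot,t)$ and $v(\cdot,t)$ converge to the mean values of $u_0$ and $v_0$ in $L^\infty(\Om)$ at an exponential rate.
\end{theorem}

In Section \ref{sec:criterion} we reduce the theorem to an $L^\infty$ bound and a Liouville property. Section \ref{sec:estimates} collects the estimates that do not involve $Z$. In Section \ref{sec:Z} we construct $Z$ and complete the proof.

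\section{How to exclude blow-up}\label{sec:criterion}

Exchanging the species if necessary, we may assume that $\delta:=\sigma_1-\sigma_2\ge0$. We also replace $u$ and $v$ by $a_{11}u$ and $a_{22}v$, which preserves \eqref{eq:f} up to the value of $K$. For $U=(u,v)^T$ the equations then read
\begin{equation}\label{eq:sys}
 U_t=\na\cdot(A(U)\na U)+F(U),\qquad
 A(U)=\begin{pmatrix}\sigma_1+u&\alpha u\\ \beta v&\sigma_2+v\end{pmatrix},\qquad
 F(U)=\begin{pmatrix}uf_1\\ vf_2\end{pmatrix},
\end{equation}
where $\alpha=a_{12}/a_{22}$ and $\beta=a_{21}/a_{11}$ satisfy $\alpha\beta<1$. For $u,v\ge0$ the trace and the determinant of $A(U)$ are positive, and the discriminant $(\delta+u-v)^2+4\alpha\beta uv$ of its characteristic polynomial is nonnegative. Both eigenvalues are therefore real and positive.

\begin{lemma}\label{lem:local}
Under the assumptions of Theorem \ref{thm:main} there are $\Tmax\in(0,\infty]$ and a unique nonnegative classical solution $U\in C^0([0,\Tmax);W^{1,q}(\Om))\cap C^\infty(\Ombar\times(0,\Tmax))$ such that
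\begin{equation}\label{eq:ext}
 \Tmax<\infty\quad\text{implies}\quad \limsup_{t\nearrow\Tmax}\|U(\cdot,t)\|_{W^{1,q}(\Om)}=\infty .
\end{equation}
With $\tau:=\min\{1,\Tmax/2\}$, each component of $U$ is either positive or identically zero on $\Ombar\times[\tau,\Tmax)$.
\end{lemma}

\begin{proof}
Let $G$ be an open neighbourhood of $[0,\infty)^2$ on which $u>-\sigma_1/2$, $v>-\sigma_2/2$, and the eigenvalues of $A$ have positive real parts. Amann's theory \cite{Am} gives a unique maximal solution with values in $G$ and the stated regularity. It is global if it remains bounded in $W^{1,q}(\Om)$ and stays away from $\partial G$. Testing the first equation with the negative part $u_-$ of $u$ gives
\[
 \frac{d}{dt}\int_\Om u_-^2+\frac{\sigma_1}{2}\int_\Om|\na u_-|^2\le C\int_\Om(1+|\na v|^2)u_-^2
\]
on compact time intervals. Since $q>n$, the Gagliardo--Nirenberg inequality and Gronwall's lemma show that $u_-=0$. The same applies to $v$, and \eqref{eq:ext} follows. For positive times, $u$ solves
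\begin{equation}\label{eq:linear}
 u_t=(\sigma_1+u)\Delta u+(\na u+\alpha\na v)\cdot\na u+(\alpha\Delta v+f_1)u,
\end{equation}
which we regard as a linear equation, and $v$ solves an analogous one. The last assertion is thus a consequence of the strong maximum principle and Hopf's lemma.
\end{proof}

By an \emph{ancient solution} we shall mean a function $U\in C^{2,1}(\R^n\times(-\infty,0];[0,\infty)^2)$ for which $U$, $\na U$ and $D^2U$ are bounded and
\begin{equation}\label{eq:anc}
 U_t=\na\cdot(A(U)\na U).
\end{equation}
If $U$ is an ancient solution, so is $U_R(x,t):=U(Rx,R^2t)$ for every $R>0$.

\begin{lemma}\label{lem:criterion}
Suppose that the solution from Lemma \ref{lem:local} is bounded and that every ancient solution is constant. Then $\Tmax=\infty$, and $\na U$ is bounded on $\Om\times[\tau,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ext} it suffices to bound $\na U$ on $\Om\times[\tau,\Tmax)$. If there is no such bound, we find $x_j\in\Ombar$ and $t_j\to\Tmax$ with
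\[
 \frac1{r_j}:=|\na U(x_j,t_j)|=\max_{\Ombar\times[\tau,t_j]}|\na U|\to\infty .
\]
The functions $V_j(x,t)=U(x_j+r_jx,t_j+r_j^2t)$ are uniformly bounded and satisfy $|\na V_j|\le1=|\na V_j(0,0)|$ on $\Om_j\times[-(t_j-\tau)r_j^{-2},0]$, where $\Om_j=(\Om-x_j)/r_j$. Along a subsequence, the domains $\Om_j$ converge locally smoothly to $\R^n$ or to a half-space.

The fluxes $A(V_j)\na V_j$ are bounded and have zero normal component. Testing the equation with a cut-off function of radius $\rho\le1$ therefore gives
\[
 |V_j(x,t)-V_j(x,t')|\le C\big(\rho+|t-t'|/\rho\big).
\]
Hence the matrices $A(V_j)$ are uniformly H\"older continuous. Moreover,
\[
 \partial_tV_j-A(V_j)\Delta V_j=B(\na V_j,\na V_j)+r_j^2F(V_j),\qquad \partial_\nu V_j=0,
\]
with a constant bilinear map $B$, so the right-hand side is bounded. This system is uniformly parabolic in the sense of Petrovskii. The Neumann condition is complementing, because the matrix $(|\xi|^2+zA^{-1})^{1/2}$ is invertible whenever $\operatorname{Re}z\ge0$ and $(\xi,z)\ne0$.

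The local $L^p$ estimates for such problems \cite{So} bound $\na V_j$ in a H\"older space. The Schauder estimates of \cite{So} then bound $V_j$ in $C^{2+a,1+a/2}$ on unit cylinders up to the boundary, for some $a\in(0,1)$. A subsequence thus converges locally in $C^{2,1}$ to a solution of \eqref{eq:anc} on $\R^n\times(-\infty,0]$, or on a half-space with Neumann conditions. In the latter case we extend it by even reflection. We obtain an ancient solution whose gradient has modulus one at the origin, contrary to the assumption.
\end{proof}

\section{Some general estimates}\label{sec:estimates}

For $P=(x,t)$ we write $Q_r(P)=B_r(x)\times(t-r^2,t)$, and $Q_r=Q_r(0,0)$. The positive constants $c$ and $C$ may change from line to line and may always depend on $n$ and on the coefficients of $A$.

We first recall the theory of De Giorgi, Nash and Moser for
\begin{equation}\label{eq:scalar}
 \eta_t=\na\cdot(\lambda(x,t)\na\eta),\qquad \lambda\text{ measurable},\quad 0<\lambda_0\le\lambda\le\lambda_1 .
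\end{equation}

\begin{lemma}\label{lem:scalar}
The following statements hold with constants that depend only on $n,\lambda_0,\lambda_1$ and, in ii), on $\vartheta$.\\
i) Every nonnegative weak subsolution $\eta$ of \eqref{eq:scalar} in $Q_r$ satisfies $\sup_{Q_{r/2}}\eta\le C_0\fint_{Q_r}\eta$.\\
ii) For $\vartheta\in(0,1)$, every nonnegative weak supersolution $\psi$ in $Q_{2r}$ satisfies
\[
 \fint_{B_r\times(-r^2,-\vartheta r^2)}\psi\le C\inf_{B_r\times(-\vartheta r^2/2,0)}\psi .
\]
iii) There is $a>0$ such that every bounded weak solution in $Q_r$ satisfies $\osc_{Q_\rho}\eta\le C(\rho/r)^a\osc_{Q_r}\eta$ for $\rho<r$. In particular, bounded solutions on $\R^n\times(-\infty,0)$ are constant.
\end{lemma}

\begin{proof}
See \cite{Mo,Tr}.
\end{proof}

Part i) remains useful when only a power of $\ln\eta$ is under control. The next lemma is the parabolic version of an argument of Domar \cite{Do}.

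\begin{lemma}\label{lem:domar}
Let $\eta\in C^0(\overline{Q_1})$ be a nonnegative weak subsolution of \eqref{eq:scalar} with $\int_{Q_1}(\ln_+\eta)^{n+3}\le b$ for some $b>0$. Then $\sup_{Q_{1/2}}\eta\le C(b,n,\lambda_0,\lambda_1)$.
\end{lemma}

\begin{proof}
Define $r_j>0$ by $|Q_{r_j}|=2eC_0b\,(2/j)^{n+3}$. Then $r_j=Cj^{-(n+3)/(n+2)}$, so we can choose an integer $j_0\ge2\ln(2C_0)$ with $\sum_{j\ge j_0}r_j<\frac12$.

Suppose that $\eta(P)\ge e^j$ for some $j\ge j_0$ and that $Q_{r_j}(P)\subset Q_1$. The set where $\eta>\eta(P)/(2C_0)$ is contained in $\{\ln\eta>j/2\}$ and thus has measure at most $b\,(2/j)^{n+3}$. By Lemma \ref{lem:scalar} i),
\[
 \eta(P)\le C_0\fint_{Q_{r_j}(P)}\eta\le\frac12\eta(P)+\frac1{2e}\sup_{Q_{r_j}(P)}\eta .
\]
Hence $\eta(P')\ge e^{j+1}$ at some point $P'\in\overline{Q_{r_j}(P)}$. If $\eta\ge e^{j_0}$ held at some point of $Q_{1/2}$, we could repeat this step indefinitely without leaving $\overline{Q_1}$, and $\eta$ would be unbounded.
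\end{proof}

We now return to the system. The following regularized Boltzmann entropy plays the role of the glued entropies of \cite{BRZ}.

\begin{lemma}\label{lem:entropy}
The function $H(U)=\beta(u+\sigma_2)\ln(u+\sigma_2)+\alpha(v+\sigma_2)\ln(v+\sigma_2)$ is smooth on $[0,\infty)^2$, its Hessian is positive definite, and
\[
 \xi^TD^2H(U)A(U)\xi\ge c|\xi|^2\qquad\text{for all }U\in[0,\infty)^2,\ \xi\in\R^2 .
\]
\end{lemma}

\begin{proof}
The diagonal entries of $D^2H\,A$ are $\beta\frac{\sigma_1+u}{\sigma_2+u}\ge\beta$ and $\alpha$. The other two entries lie in $[0,\alpha\beta]$. The quadratic form is therefore at least
\[
 \beta\xi_1^2+\alpha\xi_2^2-2\alpha\beta|\xi_1\xi_2|\ge\big(1-\sqrt{\alpha\beta}\big)(\beta\xi_1^2+\alpha\xi_2^2).\qedhere
\]
\end{proof}

In the rest of this section, $U$ is an ancient solution with values in $[0,M]^2$, and constants may also depend on $M$.

\begin{lemma}\label{lem:cacc}
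For all $r>0$ and $\bar U\in[0,M]^2$,
\begin{equation}\label{eq:cacc}
 \int_{Q_r}|\na U|^2\le\frac C{r^2}\int_{Q_{2r}}|U-\bar U|^2 .
\end{equation}
Consequently, the gradients $\na U_R$ are bounded in $L^2(Q_1)$. Every sequence $R_j\to\infty$ has a subsequence along which $U_{R_j}$ converges in $L^2(Q_1)$ to a weak solution of \eqref{eq:anc}, with weak convergence of the gradients.
\end{lemma}

\begin{proof}
The function $\tilde H=H(U)-H(\bar U)-DH(\bar U)(U-\bar U)$ is comparable to $|U-\bar U|^2$. By Lemma \ref{lem:entropy} it satisfies
\[
 \tilde H_t\le\na\cdot J-c|\na U|^2,\qquad J=\big(DH(U)-DH(\bar U)\big)A(U)\na U,
\]
and $|J|\le C|U-\bar U||\na U|$. Multiplying by the square of a cut-off function and using Young's inequality gives \eqref{eq:cacc}. By the equation, the time derivatives of $U_R$ are then bounded in $L^2((-1,0);H^{-1}(B_1))$. The last assertion follows from the Aubin--Lions lemma.
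\end{proof}

Let $\calE(U,r)=\fint_{Q_r}\big|U-\fint_{Q_r}U\big|^2$. The next lemma is the usual excess decay of partial regularity theory, cf.\ \cite{GiSt,BRZ}, applied at large scales.

\begin{lemma}\label{lem:excess}
There is $\eps_0=\eps_0(M)>0$ such that $U$ is constant whenever $\liminf_{R\to\infty}\calE(U,R)<\eps_0$.
\end{lemma}

\begin{proof}
Consider a weak solution $V$ of $V_t=A(\bar U)\Delta V$ in $Q_{1/2}$, where $\bar U\in[0,M]^2$ and $\int_{Q_{1/2}}|V|^2\le|Q_1|$. By Lemma \ref{lem:entropy}, the energy estimate with the multiplier $D^2H(\bar U)$ applies to $V$ and to all its derivatives. It yields $\calE(V,\theta)\le C_1\theta^2$ for $\theta\le\frac14$, with $C_1=C_1(M)$. We fix such a $\theta$ with $C_1\theta^2\le\frac14$.

We claim that, for some $\eps_0>0$ and all ancient solutions with values in $[0,M]^2$,
\begin{equation}\label{eq:decay}
 \calE(U,1)<\eps_0\quad\text{implies}\quad\calE(U,\theta)\le\tfrac12\calE(U,1).
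\end{equation}
Otherwise there are solutions $U^j$ violating the conclusion with $0<e_j^2:=\calE(U^j,1)\to0$. We may assume that their means $\bar U^j$ over $Q_1$ converge to some $\bar U$. By \eqref{eq:cacc} and the Aubin--Lions lemma, a subsequence of $(U^j-\bar U^j)/e_j$ converges in $L^2(Q_{1/2})$, with weakly convergent gradients. Since $A(U^j)\to A(\bar U)$ in $L^2(Q_1)$, the limit is a function $V$ as above. But it satisfies $\calE(V,\theta)\ge\frac12$, a contradiction.

If now $\calE(U,R)<\eps_0$, scaling and iteration of \eqref{eq:decay} give $\calE(U,\theta^iR)\le2^{-i}\eps_0$ for all $i\ge0$. Thus $\calE(U,r)\le\theta^{-n-2}2^{-i}\eps_0$ for $\theta^{i+1}R<r\le\theta^iR$. Keeping $r$ fixed and letting $R\to\infty$ along a suitable sequence, we obtain $\calE(U,r)=0$ for every $r>0$.
\end{proof}

Finally we show that $u$ can be very small only on a very small set, once it has had some mass. The proof is a variant, for higher moments, of the logarithmic estimate of Nash and Moser \cite{Na,Mo}. The entropy $H$ absorbs the cross-diffusion term.

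\begin{lemma}\label{lem:log}
Suppose that $\fint_{Q_1}u\ge\kappa>0$, and let $\rho=(\frac\kappa{4M})^{1/2}$. Then
\[
 \int_{Q_\rho}\Big(\ln_+\frac1u\Big)^{n+3}\le C(\kappa,M).
\]
\end{lemma}

\begin{proof}
Let $d=n+3$ and $\eps\in(0,1)$. No constant below depends on $\eps$. Put
\[
 \Lambda=K_0+K_1H(U)-\ln(u+\eps),\qquad X=|\na\ln(u+\eps)|^2+|\na U|^2 .
\]
With $J_1=(\sigma_1+u)\na u+\alpha u\na v$ we have
\[
 -\partial_t\ln(u+\eps)=-\na\cdot\frac{J_1}{u+\eps}-\frac{J_1\cdot\na u}{(u+\eps)^2},\qquad
 \frac{J_1\cdot\na u}{(u+\eps)^2}\ge\frac{\sigma_1}2|\na\ln(u+\eps)|^2-\frac{\alpha^2}{2\sigma_1}|\na v|^2 .
\]
By Lemma \ref{lem:entropy} we can therefore fix $K_1$ so large that
\[
 \Lambda_t\le\na\cdot J-c_1X,\qquad |J|+|\na\Lambda|\le C_1\sqrt X
\]
for some vector field $J$. We then fix $K_0$ so large that
\[
 \Lambda\ge\max\Big\{1,\ \frac{2(d-1)C_1^2}{c_1},\ \ln\frac1{u+\eps}\Big\}.
\]
It follows that
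\[
 (\Lambda^d)_t\le\na\cdot(d\Lambda^{d-1}J)-\frac{c_1d}2\Lambda^{d-1}X .
\]
Let $\Gamma(x)=2^{-n}e^{-|x_1|-\dots-|x_n|}$ and $y(t)=\int_{\R^n}\Gamma\Lambda^d\ge1$. We may integrate by parts, since $\Lambda$, $J$ and their derivatives are bounded. As $|\na\Gamma|\le\sqrt n\,\Gamma$, Young's inequality gives
\begin{equation}\label{eq:y}
 y'\le Cy-c\int_{\R^n}\Gamma|\na\varphi|^2,\qquad\text{where }\varphi=\Lambda^{\frac{d+1}2}.
\end{equation}

Let $\calT$ be the set of $t\in(-1,0)$ with $\fint_{B_1}u(\cdot,t)\ge\kappa/2$. Then $|\calT|\ge\kappa/(2M)=2\rho^2$. For $t\in\calT$ we have $u\ge\kappa/4$, and hence $\varphi\le C$, on a subset of $B_1$ of measure at least $\rho^2|B_1|$. The probability measure $\Gamma\,dx$ satisfies the Poincar\'e inequality $\int\Gamma(\varphi-\int\Gamma\varphi)^2\le4\int\Gamma|\na\varphi|^2$, see \cite{BL}. Together with Jensen's inequality this shows that
\[
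 y^{1+\frac1d}\le\int_{\R^n}\Gamma\varphi^2\le C+C\int_{\R^n}\Gamma|\na\varphi|^2\qquad\text{for }t\in\calT .
\]
By \eqref{eq:y}, the positive function $Y=y^{-1/d}$ thus satisfies $Y'\ge-CY+c\mathbf 1_\calT$. Since $|\calT\cap(-1,-\rho^2)|\ge\rho^2$, we conclude that $Y\ge c$ on $[-\rho^2,0]$. It remains to let $\eps\to0$.
\end{proof}

\section{The scalar subsolution. Proof of Theorem \ref{thm:main}}\label{sec:Z}

We begin with the eigenvectors of $A$. For $U\in(0,\infty)^2$ and $s>0$ let
\[
 g(s,U)=\delta+(1-\alpha s)u-\Big(1-\frac\beta s\Big)v,\qquad N=-\partial_sg=\alpha u+\frac{\beta v}{s^2}>0 .
\]
We have $g(\beta,U)=\delta+(1-\alpha\beta)u>0$ and $g(s,U)\to-\infty$ as $s\to\infty$. Hence $g(\cdot,U)$ has exactly one zero $s=s(U)$, and $s(U)>\beta$. It depends smoothly on $U$, with $Ds=m/N$. Here and below we use the row vectors
\[
 \ell=(s,1),\qquad m=\Big(1-\alpha s,\ -\Big(1-\frac\beta s\Big)\Big).
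\]

\begin{lemma}\label{lem:algebra}
At $s=s(U)$ we have
\begin{equation}\label{eq:eigen}
 \ell A=\lambda_+\ell,\qquad mA=\lambda_-m+\mu\ell,
\end{equation}
where
\begin{align*}
 \lambda_+&=\sigma_1+u+\frac{\beta v}s=\sigma_2+v+\alpha su,\\
 \lambda_-&=\sigma_1+u-\alpha su=\sigma_2+v-\frac{\beta v}s,\\
 \mu&=(1-\alpha s)\alpha u-\Big(1-\frac\beta s\Big)\frac{\beta v}s .
\end{align*}
Furthermore,
\begin{equation}\label{eq:bounds}
 \sigma_2\le\lambda_-\le\lambda_+\le\sigma_1+u+v,\qquad \alpha su\le sN\le\delta+u+v,\qquad |\mu|\le CsN .
\end{equation}
\end{lemma}

\begin{proof}
The two expressions for each of $\lambda_\pm$ agree because $g(s,U)=0$. With them, \eqref{eq:eigen} follows by comparing components. The first chain of inequalities uses $s>\beta$. The second follows from $sN=\alpha su+\beta v/s=\lambda_+-\lambda_-$. For the third, note that $|1-\alpha s|/s\le1/\beta$.
\end{proof}

The determinant of the matrix with rows $m$ and $\ell$ is
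\[
 L(s)=1-\beta+(1-\alpha)s,\qquad\text{and}\qquad L(\beta)=1-\alpha\beta>0 .
\]
Put $s_*=\infty$ if $\alpha\le1$, and $s_*=\frac{1-\beta}{\alpha-1}>\beta$ if $\alpha>1$. Then $L>0$ on $I_+=[\beta,s_*)$ and $L<0$ on $I_-=(s_*,\infty)$, the latter interval being empty for $\alpha\le1$. On $I_+\cup I_-$ we define $w>0$ by
\[
 Lw'=\Big(1-\frac\beta s\Big)w,\qquad w(\beta)=1,\qquad w(s_*+1)=1\ \text{ if }s_*<\infty .
\]
This function increases on $I_+$ and decreases on $I_-$. Since $(1-\beta/s)/L$ is not integrable near $s_*$, whether $s_*$ is finite or not,
\begin{equation}\label{eq:winfty}
 w(s)\to\infty\qquad\text{as }s\to s_* .
\end{equation}
Next let
\[
 h(s)=\delta w(s)\int_s^{s_*}\frac{dr}{L(r)w(r)},\qquad k(s)=\frac{\delta s}{s-\beta}.
\]
We have $\delta/(Lw)=-k\,(1/w)'$. By \eqref{eq:winfty}, the integral therefore converges, and for $s>\beta$ the value $h(s)$ is a weighted mean of the nonincreasing function $k$ over the interval between $s$ and $s_*$. Being also continuous at $\beta$, the function $h$ is bounded on $I_+\cup I_-$. It solves $Lh'=(1-\beta/s)h-\delta$.

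For the affine functions $U\mapsto\Phi(s,U):=(su+v-h(s))/w(s)$, the two differential equations give
\begin{equation}\label{eq:Phi}
 \partial_s\Phi(s,U)=\frac{Lu+\delta-(1-\beta/s)(su+v)}{Lw}=\frac{g(s,U)}{L(s)w(s)} .
\end{equation}
On $(0,\infty)^2$ we now set
\[
 Z(U)=\begin{cases}|\Phi(s(U),U)|,&s(U)\ne s_*,\\ 0,&s(U)=s_*,\end{cases}
 \qquad\qquad
 Z_+(U)=\begin{cases}Z(U),&s(U)<s_*,\\ 0,&s(U)\ge s_*.\end{cases}
\]
Both functions are continuous, by \eqref{eq:winfty}.

\begin{lemma}\label{lem:Z}
i) Where $s(U)\ne s_*$, the function $Z$ is positive and smooth, and
\[
 DZ=\sign(L)\,\frac{\ell}{w},\qquad D^2Z=\frac{m^Tm}{|L|wN}.
\]
ii) For all $U\in(0,\infty)^2$ we have $\beta u+v\le Z_+(U)+h(\beta)$.\\
iii) There is $\gamma>0$, and for each $M>0$ there is $C>0$, such that on $(0,M]^2$
\[
 Z_+\le C,\qquad Z\le Cu^{-\gamma},\qquad\text{and}\qquad wZ\le C\quad\text{if }s(U)\ne s_* .
\]
\end{lemma}

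\begin{proof}
i) Solving $g(s,U)=0$ for $v$, we find
\[
 su+v-h(s)=\frac{sL(s)u}{s-\beta}+k(s)-h(s).
\]
The mean value property of $h$ shows that $k-h\ge0$ on $I_+\setminus\{\beta\}$ and $k-h\le0$ on $I_-$. Hence $\Phi(s(U),U)$ is nonzero and has the sign of $L$. By \eqref{eq:Phi}, $\partial_s\Phi$ vanishes at $s(U)$, which gives the formula for $DZ$. The formula for $D^2Z$ follows from $Ds=m/N$ and
\[
 \frac d{ds}\,\frac\ell w=\frac1w\Big((1,0)-\frac{1-\beta/s}{L}\,(s,1)\Big)=\frac m{Lw}.
\]

ii) By \eqref{eq:Phi}, the function $\Phi(\cdot,U)$ increases on $[\beta,\min\{s(U),s_*\})$. Its limit at the right endpoint is $Z_+(U)$, and its value at $\beta$ is $\beta u+v-h(\beta)$.

iii) The quantity $wZ=|su+v-h(s)|$ is bounded by \eqref{eq:bounds}. Since $w\ge1$ on $I_+$, and also on $(s_*,s_*+1]$ if $s_*<\infty$, only the case $s>s_*+1$ remains. There $w'/w\ge-\gamma/s$ for some $\gamma>0$. By \eqref{eq:bounds} we obtain $1/w\le Cs^\gamma\le Cu^{-\gamma}$.
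\end{proof}

The following lemma is the main step. Its constants remain uniform up to the boundary of the quadrant. In particular they do not degenerate at the state $(0,\delta)$, where $A$ is a Jordan block if $\delta>0$.

\begin{lemma}\label{lem:sub}
For all $M>0$ and $z_0>0$ there are $p\ge3$ and $c>0$ such that the function $\eta=(Z-z_0)_+^p\in C^2((0,\infty)^2)$ satisfies
\begin{equation}\label{eq:form}
 D\eta\,A=\lambda_+D\eta,\qquad \xi^TD^2\eta\,A\xi\ge c\,(Z-z_0)_+^{p-1}|\xi|^2
\end{equation}
for all $U\in(0,M]^2$ and $\xi\in\R^2$. Consequently, every classical solution of \eqref{eq:sys} with values in $(0,M]^2$ satisfies
\begin{equation}\label{eq:sub}
 \partial_t\eta(U)\le\na\cdot\big(\lambda_+\na\eta(U)\big)-c\,(Z(U)-z_0)_+^{p-1}|\na U|^2+D\eta(U)F(U).
\end{equation}
The same holds with $Z_+$ in place of $Z$.
\end{lemma}

\begin{proof}
Only states with $z:=Z-z_0>0$ have to be considered. Near each such state, $Z_+$ coincides with $Z$ or with $0$, so the assertion for $Z_+$ will follow as well. The first identity in \eqref{eq:form} is immediate from Lemma \ref{lem:Z} i) and \eqref{eq:eigen}.

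By Lemma \ref{lem:Z} iii) we have $w\le C/z_0$. In view of \eqref{eq:winfty}, $s$ is confined to a compact subset of $I_+$ or to an interval $[s_1,\infty)\subset I_-$. In both cases
\begin{equation}\label{eq:L}
 cs\le|L(s)|\le Cs .
\end{equation}
Lemma \ref{lem:Z} i) and \eqref{eq:eigen} give
\[
 \xi^TD^2\eta\,A\xi=\frac{pz^{p-1}}w\left(\frac{(p-1)\lambda_+}{zw}(\ell\xi)^2+\frac{\lambda_-(m\xi)^2+\mu\,(m\xi)(\ell\xi)}{|L|N}\right).
\]
From Lemma \ref{lem:Z} iii), \eqref{eq:bounds} and \eqref{eq:L} we know that
\[
 zw\le C,\qquad |L|N\le CsN\le C,\qquad \frac{\mu^2}{|L|N}\le\frac{Cs^2N}{|L|}\le CsN\le C,
\]
with constants independent of $p$. By Young's inequality the bracket is thus at least
\[
 \Big(\frac{(p-1)\sigma_2}{zw}-\frac{\mu^2}{2\sigma_2|L|N}\Big)(\ell\xi)^2+\frac{\sigma_2}{2|L|N}(m\xi)^2\ge c\big((\ell\xi)^2+(m\xi)^2\big),
\]
provided that $p$ is large. Moreover,
\[
 L\xi_1=m\xi+\Big(1-\frac\beta s\Big)\ell\xi,\qquad L\xi_2=(1-\alpha s)\,\ell\xi-s\,m\xi ,
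\]
so that $|\xi|\le C(|\ell\xi|+|m\xi|)$ by \eqref{eq:L} and $s>\beta$. Since $1/w\ge z_0/C$, this proves \eqref{eq:form}. Finally, \eqref{eq:sub} follows from
\[
 \partial_t\eta(U)=\na\cdot(D\eta\,A\na U)-\sum_{i=1}^n\partial_iU^TD^2\eta\,A\,\partial_iU+D\eta\,F .\qedhere
\]
\end{proof}

We can now verify the two hypotheses of Lemma \ref{lem:criterion}.

\begin{lemma}\label{lem:bounded}
The solution from Lemma \ref{lem:local} is bounded on $\Om\times(0,\Tmax)$.
\end{lemma}

\begin{proof}
If one component vanishes identically for $t\ge\tau$, the other one is bounded by \eqref{eq:f} and the scalar maximum principle. We may therefore assume that both are positive on $\Ombar\times[\tau,\Tmax)$.

By Lemma \ref{lem:Z} iii) there is $z_0>0$ such that $Z_+(U(\cdot,\tau))\le z_0$ in $\Om$, and such that $Z_+\le z_0$ at all positive states with $u+v\le K$. Given $T\in(\tau,\Tmax)$, we apply Lemma \ref{lem:sub} to $Z_+$, with $M$ a bound for $U$ on $\Ombar\times[\tau,T]$. By \eqref{eq:f},
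\[
 D\eta\,F=\frac pw(Z_+-z_0)^{p-1}(suf_1+vf_2)\le0\qquad\text{where }Z_+>z_0 .
\]
Integrating \eqref{eq:sub} over $\Om$ shows that $\int_\Om\eta(U)$ does not increase on $[\tau,T]$. It vanishes at $t=\tau$, so $Z_+(U)\le z_0$ up to time $T$. Since $z_0$ does not depend on $T$, Lemma \ref{lem:Z} ii) completes the proof.
\end{proof}

\begin{theorem}\label{thm:liouville}
Every ancient solution is constant.
\end{theorem}

\begin{proof}
Let $U$ be an ancient solution with values in $[0,M]^2$, and suppose that it is not constant. By Lemma \ref{lem:excess},
\begin{equation}\label{eq:contra}
 \liminf_{R\to\infty}\calE(U,R)\ge\eps_0 .
\end{equation}

\emph{Step 1: There is $\kappa>0$ such that $\fint_{Q_R}u\ge\kappa$ for all large $R$, and $u,v>0$.}
If there is no such $\kappa$, Lemma \ref{lem:cacc} provides $R_j\to\infty$ such that $U_{R_j}$ converges in $L^2(Q_1)$ to a weak solution of the form $W=(0,\omega)^T$. Then $\omega_t=\na\cdot((\sigma_2+\omega)\na\omega)$ in $Q_1$. By Lemma \ref{lem:scalar} iii) there is $r\in(0,1)$ with $\calE(W,r)<\eps_0$. Since $\calE(U,rR_j)\to\calE(W,r)$, this contradicts \eqref{eq:contra}.

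In particular $u\not\equiv0$. Also $v\not\equiv0$, since otherwise $u$ would be constant by Lemma \ref{lem:scalar} iii). Both components solve linear equations like \eqref{eq:linear} with bounded coefficients. If one of them had a zero, it would vanish at all earlier times by the strong maximum principle, and at all later times by uniqueness. Hence both are positive.

\emph{Step 2: $Z(U)$ is bounded.}
Let $\eta=(Z-1)_+^p$ be given by Lemma \ref{lem:sub}. By \eqref{eq:sub} with $F=0$, each $\eta(U_R)$ is a nonnegative continuous subsolution of \eqref{eq:scalar} with $\lambda=\lambda_+(U_R)\in[\sigma_2,\sigma_1+2M]$. Moreover $\eta\le Cu^{-\gamma p}$ by Lemma \ref{lem:Z} iii). Step 1 and Lemma \ref{lem:log} thus yield
\[
 \int_{Q_\rho}\big(\ln_+\eta(U_R)\big)^{n+3}\le C
\]
for all large $R$, with $\rho$ and $C$ independent of $R$. By Lemma \ref{lem:domar}, rescaled to $Q_\rho$, we have $\eta(U)\le C$ on $Q_{\rho R/2}$. We let $R\to\infty$.

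\emph{Step 3: $Z(U)\not\equiv0$.}
Otherwise $s(U)\equiv s_*<\infty$ by Lemma \ref{lem:Z} i), so that $g(s_*,U)\equiv0$ and $m\,\partial_iU=0$ for all $i$. Since $L(s_*)=0$, the vector $m$ is a nonzero multiple of $\ell$. Therefore $\na v=-s_*\na u$, and the first equation becomes $u_t=\na\cdot(\lambda_-\na u)$. By \eqref{eq:bounds} and Lemma \ref{lem:scalar} iii), $u$ is constant. Then $g(s_*,U)\equiv0$ shows that $v$ is constant too, which we have excluded.

\emph{Step 4: Conclusion.}
We apply Lemma \ref{lem:sub} with $z_0=\frac12\sup Z(U)\in(0,\infty)$ and put
\[
 S=\sup\eta(U)\in(0,\infty),\qquad \psi=S-\eta(U).
\]
Then $\psi$ is a bounded nonnegative supersolution of \eqref{eq:scalar} with infimum zero. For each $\vartheta\in(0,1)$, the right-hand side in Lemma \ref{lem:scalar} ii) tends to zero as $r\to\infty$. Hence $\limsup_{R\to\infty}\fint_{Q_R}\psi\le\vartheta S$. Since $\vartheta$ is arbitrary, the functions $\psi_R=S-\eta(U_R)$ satisfy
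\begin{equation}\label{eq:psi}
 \psi_R\to0\quad\text{in }L^1(Q_1)\qquad\text{as }R\to\infty .
\end{equation}
According to \eqref{eq:sub},
\[
 \partial_t\psi_R\ge\na\cdot(\lambda_+\na\psi_R)+c\,\mathbf 1_{\{\psi_R\le S/2\}}|\na U_R|^2
\]
with $c$ independent of $R$. Let $\zeta\in C_c^\infty(Q_1)$ and $0<\eps<\frac12\min\{1,S\}$. We multiply by $\zeta^2/(\psi_R+\eps)$, integrate by parts and use Young's inequality, to find
\[
 \frac c{2\eps}\int_{\{\psi_R\le\eps\}}\zeta^2|\na U_R|^2\le-\int_{Q_1}(\zeta^2)_t\ln(\psi_R+\eps)+\int_{Q_1}\lambda_+|\na\zeta|^2\le C\ln\frac1\eps ,
\]
where $C$ is independent of $R$ and $\eps$. By \eqref{eq:psi}, the measure of $Q_1\cap\{\psi_R>\eps\}$ tends to zero, while $\na U_R$ is bounded in $L^2(Q_1)$. The Cauchy--Schwarz inequality on each of the two sets therefore gives
\[
 \limsup_{R\to\infty}\int_{Q_1}|\zeta||\na U_R|\le C\Big(\eps\ln\frac1\eps\Big)^{1/2}.
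\]
As $\eps$ and $\zeta$ are arbitrary, $\na U_R\to0$ in $L^1_{loc}(Q_1)$.

Let $W=\lim U_{R_j}$ be a limit as in Lemma \ref{lem:cacc}. Then $\na W=0$, and by the equation also $W_t=0$. Hence $\calE(U,R_j)\to\calE(W,1)=0$, in contradiction to \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:bounded} and Theorem \ref{thm:liouville} allow us to apply Lemma \ref{lem:criterion}. Thus the solution from Lemma \ref{lem:local} is global, and it is bounded in $W^{1,\infty}(\Om)$ for $t\ge1$.

If $f_1=f_2=0$, the mean value $\bar U$ of $U(\cdot,t)$ does not depend on $t$. Since $U$ is bounded, the quantity
\[
 E(t)=\int_\Om\big(H(U)-H(\bar U)-DH(\bar U)(U-\bar U)\big)
\]
is comparable to $\int_\Om|U-\bar U|^2$. Lemma \ref{lem:entropy} and Poincar\'e's inequality give $E'\le-c\int_\Om|\na U|^2\le-cE$. Hence $U-\bar U$ decays exponentially in $L^2(\Om)$. Interpolation with the bound in $W^{1,\infty}(\Om)$ yields exponential decay in $L^\infty(\Om)$.
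\end{proof}

\begin{remark}
Theorem \ref{thm:main} does not cover the borderline case $a_{12}a_{21}=a_{11}a_{22}$. There $L(\beta)=0$, and for $\alpha>1$ the interval $I_+$, from which the bound in Lemma \ref{lem:bounded} is obtained, is empty. Nor do we make any assertion for $\sigma_1\sigma_2=0$ or for more than two species.
\end{remark}

\end{document}
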